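# A Short Proof That a Second-Price Auction with Random Reserve Minimizes Worst-Case Regret

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller offers one item to $n$ buyers whose values are i.i.d. draws from an unknown distribution on $[0,1]$. Anunrojwong, Balseiro and Besbes showed that a second-price auction with an explicit random reserve has the smallest worst-case regret among all dominant-strategy mechanisms, and they computed that regret. We give a self-contained proof of about one page. The upper bound is one application of the AM–GM inequality, and the lower bound is a finite telescoping sum of incentive constraints. The proof needs no payment identity, no virtual values, and no best response of either player. It also shows that the minimax regret equals $nr(1-r)^{n-1}$, where $r$ is the lowest reserve, and it extends in a few lines to dependent values.

**Keywords:** prior-independent mechanism design, minimax regret, second-price auction, random reserve.

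## 1. Introduction

How should an item be sold when the seller knows only an upper limit on what buyers will pay? The optimal auction of Myerson (1981) is of no direct use, since it depends on the distribution of values. Anunrojwong, Balseiro and Besbes (2022), henceforth ABB, answered the question for the criterion of worst-case regret. With any number of i.i.d. buyers, the seller should run a second-price auction and draw the reserve from a particular distribution.

Their proof exhibits a saddle point of the game between the seller and Nature, which means solving two optimization problems. One finds the worst distribution against the auction. The other finds the best mechanism against that distribution, and it calls on Bayesian auction theory for a distribution with an atom. In this paper we replace both problems by elementary inequalities that end in the same number.

### 1.1 Summary of Main Contributions

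**The case of i.i.d. valuations.** We prove ABB's main theorem in full: the existence and uniqueness of the lowest reserve, the formula for the reserve distribution, optimality among all randomized dominant-strategy mechanisms, and the minimax value. The whole proof is in Sections 3.2 and 3.3, and it cites no result from auction theory. Table 1 compares it with the original and with the shortest earlier argument we know, that of Bachrach et al. (2026).

| Task | ABB | Bachrach et al. | This paper |
|---|---|---|---|
| Revenue of the auction | Integration by parts, an auxiliary lemma, Fubini | Tail probability of the payment, then Fubini | Three expectations read off one identity |
| Bound over all distributions | Locate a pointwise optimizer by the sign of a derivative | Same | AM–GM |
| Bound over all mechanisms | Payment identity and a double integral | Virtual-surplus formula with an atom | Finite telescoping sum |
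| The auction is a best response | Describe all optimal allocations | Check that it maximizes virtual surplus | Not needed |

*Table 1: The steps of the three proofs.*

**The case of dependent valuations.** The upper bound uses independence in a single line. We can therefore recover ABB's minimax values for their other four classes of distributions with little extra work (Section 4).

### 1.2 Related Work

The theorem is ABB's. So are the power series for the reserve distribution, the choice of the isorevenue distribution for Nature, and the idea of bounding regret separately at each price level. ABB also show how to discover the reserve distribution by solving a differential equation, whereas we only verify it. The one-buyer case is due to Bergemann and Schlag (2008), and the case of arbitrary correlation to Koçyiğit, Kuhn and Rujeerapaiboon (2024).

Bachrach et al. (2026), building in part on Bachrach and Talgam-Cohen (2022), maximize worst-case revenue when the expected highest value is known. When their multiplier equals one, their Lagrangian is a constant minus the regret, so their argument also yields ABB's saddle point. Our Proposition 1 is equivalent to their Lemma 1 and to the first formula in ABB's Proposition 1; only its derivation is shorter.

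The theorem is also a special case of later results that allow a lower bound on values (Anunrojwong, Balseiro and Besbes 2023) and several units (Anunrojwong 2026). Those papers likewise construct saddle points, in settings that require an additional auction format. Our step-by-step comparison is with the two direct arguments in Table 1.

Two devices we use are standard: viewing the reserve as a bid by the seller, and summing adjacent incentive constraints on a finite type space (see, e.g., Vohra 2011). Our contribution is to assemble these tools into a proof that bypasses the saddle point.

## 2. Problem Formulation

There are $n\ge1$ buyers with values $\mathbf v\in[0,1]^n$. Write $v^{(1)}\ge v^{(2)}$ for the two highest values, with $v^{(2)}=0$ if $n=1$. We use the convention $0^0=1$.

**Seller's problem.** A mechanism $m$ consists of measurable winning probabilities $x_i(\mathbf v)\in[0,1]$ and expected payments $p_i(\mathbf v)\in\mathbb R$. It belongs to the class $\mathcal M$ if, for all $i$, $\mathbf v$ and $\hat v_i$,

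$$v_ix_i(\mathbf v)-p_i(\mathbf v)\ge0,\tag{IR}$$

$$v_ix_i(\mathbf v)-p_i(\mathbf v)\ge v_ix_i(\hat v_i,\mathbf v_{-i})-p_i(\hat v_i,\mathbf v_{-i}),\tag{IC}$$

$$\textstyle\sum_j x_j(\mathbf v)\le1.\tag{AC}$$

The regret of $m$ under a joint distribution $\mathbf F$, and the minimax regret over a class $\mathcal F$, are

$$R(m,\mathbf F)=\mathbb E_{\mathbf F}\Big[v^{(1)}-\sum_ip_i(\mathbf v)\Big],\qquad \mathcal R_n^*(\mathcal F)=\inf_{m\in\mathcal M}\ \sup_{\mathbf F\in\mathcal F}R(m,\mathbf F).$$

The auction $\mathrm{SPA}(\Phi)$ draws a reserve $\rho$ with CDF $\Phi$, independently of the bids. If $v^{(1)}\ge\rho$, it sells to a highest bidder at the price $\max(v^{(2)},\rho)$. Otherwise it keeps the item. It belongs to $\mathcal M$, because each buyer faces a price that does not depend on his own bid.

**Admissible distributions.** The class $\mathcal F_{\rm iid}$ contains all distributions of $n$ independent values with a common CDF $F$ on $[0,1]$. Atoms and gaps are allowed.

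## 3. Analysis of Minimax Regret for i.i.d. Valuations

**Theorem 1 (ABB).** *For every $n\ge1$, the equation*

$$(1-r)^{n-1}+\log r+\sum_{k=1}^{n-1}\frac{(1-r)^k}{k}=0\tag{1}$$

*has a unique solution $r$ in $(0,1/n)$. The function*

$$\Phi(t)=\Big(\frac t{t-r}\Big)^{n-1}\log\frac tr-\sum_{k=1}^{n-1}\frac1k\Big(\frac t{t-r}\Big)^{n-1-k},\qquad r<t\le1,\tag{2}$$

*with $\Phi(t)=0$ for $t\le r$, is a CDF on $[r,1]$. The auction $\mathrm{SPA}(\Phi)$ minimizes worst-case regret over $\mathcal F_{\rm iid}$ among all mechanisms in $\mathcal M$, and $\mathcal R_n^*(\mathcal F_{\rm iid})$ equals*

$$V=(1-r)^{n-1}-\int_r^1\Big(1-\frac rt\Big)^{n-1}dt.\tag{3}$$

The proof also gives a simpler expression for the value.

**Corollary 1.** *The minimax regret is $V=nr(1-r)^{n-1}$.*

For $n=1$ this is $1/e$. For $n=2$ we have $r\approx0.2032$ and $V\approx0.3238$.

### 3.1 Key Ideas for the Proof of Theorem 1

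For the upper bound, we let the seller bid her reserve and pay herself when she wins. Regret is then an integral over price levels $t$, and the unknown distribution enters through $F(t)^{n-1}$ and $F(t)^n$ only. For the reserve distribution (2), AM–GM eliminates $F$ from the integrand.

For the lower bound, Nature uses a finite grid on which $\Pr(v_i\ge t)=r/t$. Incentive compatibility limits each increment of a buyer's payment to $t$ times the increment of his allocation. The factors $t$ and $1/t$ cancel, and the sum telescopes.

### 3.2 Regret of a Second-Price Auction with Random Reserve

**Proposition 1.** *Let $\Phi$ be a CDF on $[0,1]$ with density $\Phi'$. Let $G_1$ and $G_2$ be the CDFs of $v^{(1)}$ and $v^{(2)}$ under any joint distribution $\mathbf F$. Then*

$$R(\mathrm{SPA}(\Phi),\mathbf F)=\int_0^1\big[\Phi\,G_2-(1-t\Phi')\,G_1\big]\,dt.\tag{4}$$

*Proof.* Whether or not the item sells, the realized regret is

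$$v^{(1)}-\max(v^{(2)},\rho)+\rho\,\mathbf 1\{v^{(1)}<\rho\}.$$

The three terms have expectations $1-\int_0^1G_1$, $\ 1-\int_0^1\Phi G_2$ and $\int_0^1t\Phi'G_1$. The last uses that $\Pr(v^{(1)}<t)=G_1(t)$ for all but countably many $t$. ∎

### 3.3 Proof of Theorem 1

**Step 0 (The reserve distribution).** The series $\sigma(y)=\sum_{j\ge1}y^j/(n-1+j)$ increases strictly and continuously from $0$ to $\infty$ on $[0,1)$, and

$$y^{n-1}\sigma(y)=\sum_{k\ge n}\frac{y^k}k=-\log(1-y)-\sum_{k=1}^{n-1}\frac{y^k}k.$$

Taking $y=1-r$ shows that, on $(0,1)$, equation (1) says $\sigma(1-r)=1$. So it has exactly one root there. The root is below $1/n$, because $\sigma(1-r)\le\frac1n\sum_{j\ge1}(1-r)^j<\frac1{nr}$.

Taking $y=w(t):=1-r/t$ shows that $\Phi=\sigma(w)$ on $[r,1]$. So $\Phi$ rises smoothly from $0$ to $1$ on this interval and is a CDF with a density.

On $[r,1]$, put $L=w^{n-1}\Phi=\sum_{k\ge n}w^k/k$. Since $tw'=1-w$,

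$$tL'=w^{n-1},\qquad L(r)=0,\qquad L(1)=(1-r)^{n-1}.\tag{5}$$

**Step 1 (The auction has regret at most $V$).** Let the values be i.i.d. with CDF $F$, so that $G_1=F^n$ and $G_2=nF^{n-1}-(n-1)F^n$. For $t<r$, the integrand in (4) is $-G_1\le0$. For $r<t<1$, the product rule turns (5) into $1-t\Phi'=(n-1)(1/w-1)\Phi$. The integrand is therefore

$$\Phi\cdot\Big[nF^{n-1}-(n-1)\frac{F^n}{w}\Big]\ \le\ \Phi\,w^{n-1}=L.\tag{6}$$

The inequality is AM–GM for one copy of $w^{n-1}$ and $n-1$ copies of $F^n/w$, whose geometric mean is $F^{n-1}$. By (5),

$$R(\mathrm{SPA}(\Phi),\mathbf F)\le\int_r^1L\,dt=L(1)-\int_r^1tL'\,dt=V.$$

**Step 2 (Every mechanism has worst-case regret at least $V$).** Let $F^*$ be the isorevenue distribution on $[r,1]$, which has CDF $w$ on $[r,1)$ and an atom of size $r$ at $1$. Take a grid $r=t_1<\dots<t_K=1$ with gaps at most $\delta$. Draw the values independently from $F^*$ and round each down to the grid. The rounded values are i.i.d. and satisfy

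$$\Pr(v_i\ge t_k)=\frac r{t_k},\qquad \mathbb E\,v^{(1)}\ge1-\int_r^1w^n\,dt-\delta.$$

Fix $m\in\mathcal M$, a buyer $i$, and the other values $\mathbf v_{-i}$. Let $\xi_k$ and $\pi_k$ be his allocation and payment when he reports $t_k$, and set $\xi_0=\pi_0=0$. By (IR) for $k=1$ and (IC) for $k\ge2$, we have $\pi_k-\pi_{k-1}\le t_k(\xi_k-\xi_{k-1})$. Hence

$$\mathbb E[p_i\mid\mathbf v_{-i}]=\sum_{k=1}^K\frac r{t_k}(\pi_k-\pi_{k-1})\ \le\ r\,\xi_K=\mathbb E\big[x_i\mathbf 1\{v_i=1\}\mid\mathbf v_{-i}\big].\tag{7}$$

Take expectations and sum over $i$. By (AC), expected revenue is at most $\Pr(v^{(1)}=1)=1-(1-r)^n$. So the regret of $m$ is at least $V'-\delta$, where

$$V'=(1-r)^n-\int_r^1w^n\,dt.$$

Finally, (5) gives $w^{n-1}-w^n=rL'$, so

$$V'-V=-r(1-r)^{n-1}+r\int_r^1L'\,dt=0.$$

Since $\delta$ is arbitrary, every mechanism has worst-case regret at least $V$. Together with Step 1, this proves the theorem. ∎

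*Proof of Corollary 1.* Integrating by parts, $V'=\int_r^1t\,(w^n)'\,dt=nr\int_r^1L'\,dt=nr(1-r)^{n-1}$. ∎

**Remark on the saddle point.** The theorem does not require a saddle point, but one follows. Fix $\mathbf v_{-i}$ and suppress it. For $s<t$, (IC) gives

$$s\,[x_i(t)-x_i(s)]\le p_i(t)-p_i(s)\le t\,[x_i(t)-x_i(s)].$$

Thus $x_i$, and then $p_i$, is nondecreasing in $v_i$. In particular, $p_i$ is bounded on $[r,1]$ and continuous outside a countable set. The only atom of $F^*$ lies on every grid, so bounded convergence extends the inequality in (7) to an unrounded draw from $F^*$. The rest of Step 2 then applies with $\delta=0$. Every mechanism therefore has regret at least $V$ against i.i.d. draws from $F^*$, and by Step 1 this distribution and $\mathrm{SPA}(\Phi)$ form a saddle point.

## 4. Minimax Regret with Dependent Valuations

We now recover ABB's values for the remaining classes.

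### 4.1 Affiliated Distributions and Mixtures

Let $\mathcal F_{\rm mix}$ be the class of mixtures of i.i.d. distributions, and $\mathcal F_{\rm aff}$ the class of exchangeable and affiliated distributions. Following Milgrom and Weber (1982), affiliation means that $\Pr(A\cap B\mid S)\ge\Pr(A\mid S)\Pr(B\mid S)$ for all increasing sets $A,B$ and every sublattice $S$ of positive probability. Both classes contain $\mathcal F_{\rm iid}$.

**Proposition 2.** *The auction of Theorem 1 is minimax optimal over $\mathcal F_{\rm mix}$ and over $\mathcal F_{\rm aff}$, with value $V$.*

*Proof.* Only Step 1 needs to be extended. For mixtures it extends because regret is linear in $\mathbf F$.

For $\mathbf F\in\mathcal F_{\rm aff}$, fix $t$ and let $a_k=\Pr(v_1,\dots,v_k\le t)$, with $a_0=1$. We claim that $a_{n-1}^n\le a_n^{n-1}$, which is ABB's Lemma 1. We may assume $a_{n-1}>0$.

For $1\le k<n$, the events $\{v_k>t\}$ and $\{v_{k+1}>t\}$ are nonnegatively correlated given the sublattice $\{v_1,\dots,v_{k-1}\le t\}$. So are their complements, and exchangeability gives $a_{k+1}a_{k-1}\ge a_k^2$. The ratios $a_k/a_{k-1}$ are thus nondecreasing. Multiplying the first $n-1$ of them gives $a_{n-1}\le(a_n/a_{n-1})^{n-1}$, which is the claim.

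With $z=a_n^{1/n}$, we now have $G_1(t)=z^n$ and

$$G_2(t)=na_{n-1}-(n-1)a_n\le nz^{n-1}-(n-1)z^n.$$

Step 1 then applies with $z$ in place of $F(t)$. ∎

### 4.2 Exchangeable Distributions and All Distributions

**Proposition 3.** *Over all distributions on $[0,1]^n$, and over all exchangeable ones, the minimax regret is $1/e$. It is attained by the second-price auction with reserve CDF $1+\log t$ on $[1/e,1]$.*

*Proof.* The auction collects at least $\rho\,\mathbf 1\{\rho\le v^{(1)}\}$, which is its revenue from a single buyer with value $v^{(1)}$. Step 1 with $n=1$ therefore bounds its regret by $1/e$.

Conversely, choose one buyer uniformly at random, give him the grid distribution of Step 2 for $n=1$, and give everyone else the value $0$. This distribution is exchangeable. By (IR), the other buyers pay at most $0$, and the chosen buyer faces a one-buyer mechanism satisfying (IR), (IC) and (AC). By Step 2, the regret is at least $1/e-\delta$, and $\delta$ is arbitrary. ∎

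## 5. Conclusion

The minimax optimality of the second-price auction with random reserve rests on two elementary inequalities. AM–GM removes the distribution from the regret of the auction, and a telescoping sum removes the mechanism from Nature's bound. The identity $tL'=w^{n-1}$ shows that the two bounds agree. Their common value, $nr(1-r)^{n-1}$, is the probability that exactly one buyer has the value $1$ under the isorevenue distribution.
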